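\documentclass[onecolumn,secnumarabic,amsmath,amssymb,nobibnotes,aps,prd]{revtex4-1}
\usepackage{mathrsfs}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\eof}{\hfill$\Box$}

\begin{document}

\title{A complete classification of generalized Raychaudhuri equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Raychaudhuri equation, and its two-congruence extension due to Abreu and Visser, exhibit a flux whose divergence contains no higher derivatives than the flux itself. We find all identities of this kind, for any number of congruences, in every dimension $n\geq4$ and every signature. The flux may be any smooth covariant function of the vector fields, their first derivatives, and the curvature. First, if the identity holds on all spacetimes, the flux is dual to an exterior polynomial in the differentials of the fields and the curvature two-form. Second, if one restricts to Einstein spacetimes, or allows derivatives of the Ricci tensor as sources, exactly one further family appears, quadratic in the curvature. Third, this family consists of the Bel--Robinson fluxes for $n=4$, is generated by the Maxwell stress tensor for $n=5$, and requires a three-form partner of that tensor for $n\geq6$. Fourth, we obtain complete lists for a unit timelike congruence in four dimensions, and classify the second-order tensors of any rank that are conserved on Einstein spacetimes.

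\bigskip
\noindent
Keywords: Raychaudhuri equation, non-normalized congruence, Bel--Robinson tensor, divergence identities.
\end{abstract}
\maketitle

\section{Introduction}

Much of the usefulness of the Raychaudhuri equation comes from a cancellation. The relevant flux contains first derivatives of a congruence, but in its divergence the second derivatives combine into curvature. Abreu and Visser~\cite{AV} put the equation in this form, dropped the normalization, and extended it to two vector fields:
\begin{equation}
\label{E:AV}
R_{ab}u^av^b=\nabla\cdot\{\nabla_uv-\theta_v\,u\}+\theta_u\theta_v-(\nabla_bu^a)(\nabla_av^b),
\qquad \theta_u=\nabla\cdot u .
\end{equation}
Many relatives of (\ref{E:AV}) are known. They include Yano's integral formula~\cite{Yano}, versions for general causal type~\cite{MM} and for torsion and non-metricity~\cite{ITP}, Chern's transgression~\cite{Chern}, and integral formulae for foliations and distributions~\cite{BLR,Walczak,Rovenski}. On Einstein spacetimes the balance law for superenergy~\cite{Senovilla} rests on a similar cancellation. In this article we determine every such identity. There are four parts to the answer:
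\begin{itemize}
\item \emph{Arbitrary spacetimes.}\\
Every identity comes from one family of ``wedge fluxes'', of which (\ref{E:AV}) is a lowest-order member.
\item \emph{Einstein spacetimes, or spacetimes with matter sources.}\\
The field equations add one family of ``Bel fluxes'', and nothing else. This is the main result.
\item \emph{Single unit timelike vector field.}\\
In four dimensions there are exactly eight independent fluxes on arbitrary spacetimes, and exactly eight on Einstein spacetimes. The two lists differ.
\item \emph{Conserved tensors.}\\
Lovelock's theorem extends to tensors of any rank that are only required to be conserved on shell.
\end{itemize}

The closest earlier uniqueness results are as follows. Lovelock~\cite{Lovelock} classified the symmetric second-order two-tensors conserved for \emph{all} metrics. Navarro~\cite{Navarro} showed that, for any rank, such tensors are polynomial, and reduced their computation to invariant theory. Collinson~\cite{Collinson} and Balfag\'on and Ja\'en~\cite{BJ} classified conserved tensors with four indices that are quadratic in the curvature, the latter also in vacuum. Anco and Pohjanpelto~\cite{AP} classified the conservation laws of linear massless fields on four-dimensional Minkowski space. Here no restriction is placed on the rank, the degree, or the number of congruences.

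\section{Any number of vector fields}

\subsection{Motivation}

Let spacetime have dimension $n\geq4$ and any signature, with $[\nabla_a,\nabla_b]u^c=R_{ab}{}^c{}_du^d$. By the Lorentz group we mean the identity component of the corresponding orthogonal group, so parity-odd terms are allowed. We write $C_{abcd}$ for the Weyl tensor.

Let $\phi^\alpha$ denote the orthonormal-frame components of a finite list of vector fields. Other tensor fields, such as torsion or non-metricity, may be added to the list. The fields may be unconstrained, or their values may be confined to a Lorentz-invariant submanifold $\mathscr F$, for instance unit vectors, nonzero null vectors, or orthonormal pairs. In that case $\nabla_a\phi$ is tangent to $\mathscr F$.

A \emph{flux} is a smooth Lorentz-covariant vector function $J^a(\phi,\nabla\phi,\Riem)$. We do not assume that it is polynomial or homogeneous. In general $\nabla\cdot J$ involves $\nabla\nabla\phi$ and $\nabla\Riem$. There are three natural ways to ask for the cancellation seen in (\ref{E:AV}):
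\begin{itemize}
\item \emph{Type I.} On all spacetimes, $\nabla\cdot J$ is a function of $(\phi,\nabla\phi,\Riem)$.
\item \emph{Type II.} On all spacetimes, $\nabla\cdot J$ is a function of $(\phi,\nabla\phi,\Riem,\nabla\Ric)$.
\item \emph{Type III.} On all spacetimes with $R_{ab}=\lambda g_{ab}$, for a fixed $\lambda$, $\nabla\cdot J$ is a function of $(\phi,\nabla\phi,\Riem)$.
\end{itemize}
Type II is the natural notion in the presence of matter, since the Einstein equations turn $\nabla\Ric$ into a source term.

\subsection{Construction: wedge fluxes}

Let a capital index $I$ stand for an antisymmetric pair, so that $R_{abI}$ is a collection of two-forms $R_I$. A \emph{wedge flux} is a sum of terms
\begin{equation}
\label{E:W}
W^a=B^{a\,b_1c_1\dots b_kc_k\,d_1\dots d_j\,|\,I_1\dots I_k}{}_{\alpha_1\dots\alpha_j}\;
R_{b_1c_1I_1}\cdots R_{b_kc_kI_k}\;\nabla_{d_1}\phi^{\alpha_1}\cdots\nabla_{d_j}\phi^{\alpha_j},
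\end{equation}
where the covariant coefficient $B$ is \emph{totally antisymmetric in the indices before the bar}. In particular $2k+j\leq n-1$. Equivalently, the $(n-1)$-form dual to $W$ is an exterior polynomial in the coframe, the one-forms $\nabla\phi^\alpha$, and the two-forms $R_I$.

We may take $B$ antisymmetric in the $\alpha$'s. The Bianchi identity $\nabla_{[a}R_{bc]I}=0$ then gives
\begin{equation}
\label{E:divW}
\nabla_aW^a=(\nabla_aB^{a\cdots})\,R\cdots R\;\nabla\phi\cdots\nabla\phi
+{j\over2}\,B^{a\cdots d_1\cdots}{}_{\alpha_1\cdots}\,R\cdots R\;
\big([\nabla_a,\nabla_{d_1}]\phi^{\alpha_1}\big)\,\nabla\phi\cdots\nabla\phi .
\end{equation}
Here $\nabla_aB$ is given by the chain rule, and the commutator is algebraic in $\phi$ and the curvature. (For constrained fields, extend $B$ smoothly off $\mathscr F$ and use a frame whose connection vanishes at the point.) So $W$ is of type I if $B=B(\phi)$, and of type II if $B=B(\phi,\Ric)$.

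The choice $W^a=\delta^{ab}_{cd}\,u^c\nabla_bv^d=\theta_vu^a-\nabla_uv^a$ gives (\ref{E:AV}). With three congruences one has, for example,
\begin{equation}
\nabla_a\big(\delta^{abc}_{def}\,u^d\nabla_bv^e\nabla_cw^f\big)
=\delta^{abc}_{def}\Big\{\nabla_au^d\,\nabla_bv^e\,\nabla_cw^f
+\tfrac12u^dR_{ab}{}^e{}_pv^p\,\nabla_cw^f+\tfrac12u^d\,\nabla_bv^e\,R_{ac}{}^f{}_pw^p\Big\}.
\end{equation}

\subsection{Construction: Bel fluxes}

For two-forms $F$ and $H$ define
\begin{align}
S^{ab}(F,H)&=F^{ac}H^b{}_c+H^{ac}F^b{}_c-\tfrac12g^{ab}F_{cd}H^{cd},\\
Z^a{}_{bcd}(F,H)&=F^a{}_{[b}H_{cd]}-H^a{}_{[b}F_{cd]}-2\,\delta^a_{[b}F_c{}^eH_{|e|d]}.
\end{align}
The first is the polarized Maxwell stress tensor. Up to normalization, $S$ and $Z$ are the vector and three-vector parts of the Clifford product $F\gamma^aH$. (For the Clifford description of superenergy tensors see Pozo and Parra~\cite{PP}.)

If $F$ and $H$ are closed, then $\nabla_aH_{cd}=2\nabla_{[c}H_{|a|d]}$, and therefore
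\begin{equation}
F^{ac}\nabla_aH_{bc}=\tfrac12F^{ac}\nabla_bH_{ac},\qquad
F^a{}_{[b}\nabla_{|a|}H_{cd]}=2F_{[c}{}^e\nabla_bH_{|e|d]} .
\end{equation}
The same holds with $F$ and $H$ exchanged. These terms cancel the derivatives of the last terms of $S$ and $Z$, leaving
\begin{align}
\label{E:divS}
\nabla_aS^{ab}&=(\nabla_aF^{ac})H^b{}_c+(\nabla_aH^{ac})F^b{}_c,\\
\label{E:divZ}
\nabla_aZ^a{}_{bcd}&=(\nabla_aF^a{}_{[b})H_{cd]}-(\nabla_aH^a{}_{[b})F_{cd]} .
\end{align}
By the Bianchi identity the same calculation applies to $F=R_I$ and $H=R_{I'}$. A \emph{Bel flux} is
\begin{equation}
\label{E:Bel}
\mathscr B^a=P_b{}^{II'}\,S^{ab}(R_I,R_{I'})+Q^{bcd\,II'}\,Z^a{}_{bcd}(R_I,R_{I'}),
\end{equation}
with covariant coefficients $P(\phi,\Ric)$ and $Q(\phi,\Ric)$. Since $\nabla^aR_{acef}=2\nabla_{[e}R_{f]c}$, equations (\ref{E:divS}) and (\ref{E:divZ}) show that it is of type II. In four dimensions
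\begin{equation}
\label{E:BR}
T^{ab}{}_{cd}=S^{ab}(C_{ce},C_d{}^e)
\end{equation}
is the Bel--Robinson tensor, where $C_{ce}$ denotes the two-form $C_{abce}$.

\subsection{Classification}

\noindent\textbf{Theorem.} \emph{Let $n\geq4$, and let $J$ be a flux.}
\begin{enumerate}
\item \emph{$J$ is of type I if and only if it is a wedge flux with coefficients depending only on $\phi$.}
\item \emph{$J$ is of type II if and only if it is the sum of a wedge flux and a Bel flux, with coefficients depending only on $\phi$ and $\Ric$.}
\item \emph{$J$ is of type III if and only if, for $R_{ab}=\lambda g_{ab}$, it is such a sum with coefficients depending only on $\phi$.}
\end{enumerate}
\emph{All coefficients can be chosen smooth and covariant. For $n=4$ the Bel flux can be replaced by $T^{abcd}P_{bcd}$, with $P$ symmetric and trace-free. For $n=5$ one can take $Q=0$. For every $n\geq6$ the $Z$ term is in general necessary.}

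\medskip
We have already verified the ``if'' statements. The next section proves the rest.

\section{Completeness}

\subsection{Reduction to algebra}

Fix a point and the value of $\phi$. For types II and III also fix the Ricci tensor. Then $J$ is a function of $\nabla\phi$ and of a curvature variable $X$, which is the Riemann tensor for type I and the Weyl tensor otherwise. We extend the derivatives of $J$ complex-linearly.

Call a pair of complex vectors $(\xi,\e)$, or its bivector $F_{ab}=2\xi_{[a}\e_{b]}$, \emph{admissible} under the following conditions. For type I there is no condition. For types II and III, which we call the \emph{null case}, we require
\begin{equation}
\label{E:null}
\xi\cdot\xi=\xi\cdot\e=\e\cdot\e=0 .
\end{equation}
The tensors $F\otimes F$ are then algebraic curvature tensors, and are trace-free in the null case. They span the complexified space of $X$'s, because that space is irreducible under $GL(n,\mathbb C)$, respectively $O(n,\mathbb C)$.

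Keeping $(\phi,\nabla\phi,\Riem)$ fixed at the point, we may add $\eta_a\eta_bw^\alpha$ to $\nabla_a\nabla_b\phi^\alpha$, for any covector $\eta$ and any $w$ tangent to $\mathscr F$. We may also add the real or imaginary part of $\xi_aF_{bc}F_{de}$ to $\nabla_aR_{bcde}$, since this tensor obeys the Bianchi identities. In the null case this does not change $\nabla\Ric$.

For type III these data must be realized by Einstein metrics. The equation $R_{ab}=\lambda g_{ab}$ is involutive in every dimension and signature~\cite{Gasqui,Kruglikov}. By the Cartan--K\"ahler theorem, every three-jet of a metric with $R_{ab}=\lambda g_{ab}$ and $\nabla\Ric=0$ at the point is therefore the jet of a local Einstein metric.

None of these changes may affect $\nabla\cdot J$. Hence, for all values of $(\nabla\phi,X)$,
\begin{equation}
\label{E:symbol}
\eta\cdot{\partial J\over\partial(\nabla\phi)}[\eta\otimes w]=0,\qquad
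\xi\cdot{\partial J\over\partial X}[F\otimes F]=\e\cdot{\partial J\over\partial X}[F\otimes F]=0 .
\end{equation}
Differentiate $J$ at any value of its arguments, $k$ times along $F_1\otimes F_1,\dots,F_k\otimes F_k$ and $j$ times along $\eta_1\otimes w_1,\dots,\eta_j\otimes w_j$. Hold the $w$'s fixed and call the result $\tau(F_1,\dots,F_k;\eta_1,\dots,\eta_j)$. It is linear in each $F_i\otimes F_i$ and each $\eta_l$, and symmetric in the $F_i$. By (\ref{E:symbol}) it is orthogonal to all of the
\begin{equation}
m=2k+j\quad\hbox{vectors}\quad\xi_1,\e_1,\dots,\xi_k,\e_k,\eta_1,\dots,\eta_j .
\end{equation}
We call any $\tau$ with these properties a \emph{solution} of degree $(k,j)$.

A \emph{wedge solution} is the contraction of all $m$ vectors into an $(m+1)$-vector $B(F_1,\dots,F_k)$ that is linear in each $F_i$. These are the solutions that arise from (\ref{E:W}), and they vanish if $m\geq n$. A \emph{Bel solution} is a solution of degree $(2,0)$ that arises from (\ref{E:Bel}).

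\medskip
\noindent\textbf{Proposition.} \emph{Every solution is a wedge solution, except in the null case in degree $(2,0)$. There every solution is the sum of a wedge solution and a Bel solution.}

\medskip
The passage to symbols and determinantal ideals is familiar from the theory of null Lagrangians~\cite{AD,BCO,Olver}. Polynomials in the curvature two-form also appear in the invariant cohomology of linearized gravity~\cite{BDGH}. The difficulty here is that in the null case the vectors obey the quadratic relations (\ref{E:null}).

\subsection{The generic degrees}
\label{S:generic}

Let $Y$ be the affine variety of all admissible $m$-tuples, and $\A$ its coordinate ring. Let $\Phi:\A^n\to\A^m$ be the matrix whose rows are the $m$ vectors. A solution is an element of $\ker\Phi$.

The three equations (\ref{E:null}) cut out a set of dimension $2n-3$. Their differentials are independent except on the dependent pairs, which form a set of dimension $n<2n-3$. So $Y$ is a reduced complete intersection. In particular $\A$ is Cohen--Macaulay, and the grade of an ideal equals its codimension.

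\medskip
\noindent\textbf{Lemma.} \emph{Choose $r\leq n$ of the rows. They are linearly dependent on a set of codimension at least $n-r+1$ for type I, and at least $\min(n-r+1,\,n-4)$ in the null case.}

\medskip
\noindent\emph{Proof.} Fix a nonzero list $c$ of coefficients, and let $\gamma$ be the codimension of the set where that combination of rows vanishes. If $c$ involves an unconstrained vector then $\gamma=n$. Since $c$ has $r-1$ parameters up to scale, such relations hold in codimension at least $n-r+1$. This settles type I.

Otherwise $c$ involves exactly $s$ null pairs. A change of basis in each pair reduces the relation to $\xi_1+\dots+\xi_s=0$. The allowed $\e_i$ form a set of dimension $n-2$ if $\xi_i\neq0$, and $n-1$ if $\xi_i=0$. So the stratum on which exactly $t$ of the $\xi_i$ are nonzero has codimension
\begin{equation}
t(n-1)-d_t+(s-t)(n-2),
\end{equation}
where $d_t$ is the dimension of the set of $t$ nonzero null vectors with sum zero. We have $d_0=0$ and $d_2=n-1$, while $t=1$ is impossible. For $t\geq3$ we have $d_t\leq t(n-1)-n$. Indeed the sum is a submersion unless all the vectors are parallel, and the parallel configurations have dimension $n+t-3\leq t(n-1)-n$.

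Hence $\gamma\geq n-2$, $n-1$, $n$ for $s=1$, $s=2$, $s\geq3$ respectively. In these cases $c$ has at most $1$, $3$, $r-1$ parameters. Subtracting gives the bounds $n-3$, $n-4$, and $n-r+1$. \eof

\medskip
For $m<n$ let $\mathscr I$ be the ideal of $m\times m$ minors of $\Phi$. We use the Buchsbaum--Rim complex~\cite{BR}, \cite[\S A2.6]{Eisenbud}. This is a complex of finite free modules
\begin{equation}
\label{E:complex}
0\to K_{n-m+1}\to\cdots\to K_2=\Lambda^{m+1}\A^n\stackrel{\partial}{\longrightarrow}K_1=\A^n\stackrel{\Phi}{\longrightarrow}K_0=\A^m,
\end{equation}
in which $\partial$ is contraction with all the rows. It is exact at every prime not containing $\mathscr I$. It is exact everywhere, in positive degrees, if $\mathscr I$ has grade at least $n-m+1$.

Consider type I in any degree, or the null case with $k=0$ (where there is no constraint) or with $m\geq5$. If $m<n$, the Lemma gives the required grade, so $\tau=\partial B$ with $B\in\Lambda^{m+1}\A^n$.

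The ring $\A$ is graded by the degree in each vector. So we may take $B$ to be linear in each $\xi_i$ and $\e_i$, and independent of the $\eta$'s. The substitution $(\xi_i,\e_i)\to(\e_i,-\xi_i)$ preserves $Y$, $\tau$, and $\partial$. Averaging over it makes $B$ antisymmetric in $\xi_i$ and $\e_i$, and hence linear in $F_i$. Thus
\begin{equation}
\label{E:image}
\hbox{a solution that lies in the image of $\partial$ is a wedge solution.}
\end{equation}

If $m\geq n$, it suffices to show that the rows generically span $\mathbb C^n$, for then $\tau=0$. This follows from the Lemma with $r=n$, except in the null case with $n=4$ and $k\geq1$. There the null planes form two families. Two generic planes of one family span $\mathbb C^4$, and two planes of opposite families span a hyperplane. Since $m\geq5$, we have either three planes, or two planes and a free vector, or one plane and three free vectors. In each case they generically span.

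It remains to treat the null case with $k=1$, and with $(k,j)=(2,0)$. In both we use the following principle. Let $U$ be the unipotent radical of a parabolic subgroup of $SO(n,\mathbb C)$. Every finite-dimensional representation is generated by its $U$-fixed vectors, since these include the highest weight vectors. So \emph{a subrepresentation containing all the $U$-fixed vectors is the whole representation}.

\subsection{One Weyl tensor}

Let $k=1$. Since $\tau$ is linear in each $\eta_l$ and orthogonal to it,
\begin{equation}
\tau^a=\sigma^{ab_1\dots b_j}(F)\,\eta_{1b_1}\cdots\eta_{jb_j}
\end{equation}
with $\sigma$ totally antisymmetric. Orthogonality to $\xi$ and $\e$ says that $\sigma(F)\in\Lambda^{j+1}F^\perp$. (We use the same letter for a bivector and its plane.)

Choose null planes $F_0$ and $\bar F$ with $F_0\cdot\bar F\neq0$, and write $\mathbb C^n=F_0\oplus\Sigma\oplus\bar F$, with $\Sigma$ orthogonal to both. Let $U$ be the unipotent radical of the stabilizer of $\bar F$. It fixes the vectors of $\bar F$, and changes vectors of $\Sigma$ only by vectors of $\bar F$. It acts transitively on the null planes with $F\cdot\bar F\neq0$, which are dense for $n\geq5$. So a $U$-fixed solution is determined by
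\begin{equation}
\label{E:fibre}
\sigma(F_0)\in\Lambda^{j+1}\Sigma\;\oplus\;(F_0\otimes\Lambda^j\Sigma)\;\oplus\;(\Lambda^2F_0\otimes\Lambda^{j-1}\Sigma).
\end{equation}
Now consider the three $(j+3)$-vectors
\begin{equation}
B(F)=(F\cdot\bar F)\,\bar F\wedge\beta,\qquad(\iota_cF)\wedge\bar F\wedge\beta,\qquad F\wedge\bar F\wedge\beta,
\end{equation}
where $c\in\bar F$, and $\beta$ lies in $\Lambda^{j+1}\Sigma$, $\Lambda^j\Sigma$, $\Lambda^{j-1}\Sigma$ respectively. They are linear in $F$ and define $U$-fixed wedge solutions. Their values $\sigma(F_0)$ are nonzero multiples of $\beta$, $(\iota_cF_0)\wedge\beta$, and $F_0\wedge\beta$, and these span (\ref{E:fibre}). So every $U$-fixed solution is a wedge solution, and hence every solution is.

For $n=4$, apply this argument to each family of null planes separately. Replacing $F$ in $B$ by its self-dual or anti-self-dual part makes $B$ vanish on the other family.

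\subsection{Two Weyl tensors}
\label{S:two}

Let $(k,j)=(2,0)$. Two null planes intersect in codimension $n-4$, whereas four generic vectors are dependent in codimension $n-3$. We shall see that this discrepancy accounts for all the Bel fluxes.

\medskip
\noindent\emph{Step 1: Restriction to intersecting planes.}
Let $F_i=\ell\wedge\e_i$ be nonzero. Rotate the second pair by $e^{t\omega}$, with $\omega\in\mathfrak{so}(n,\mathbb C)$. Then $\tau\cdot(e^{t\omega}\ell-\ell)=0$ for all $t$. Differentiating at $t=0$ gives $\tau\cdot\omega\ell=0$. Since $\omega\ell$ ranges over $\ell^\perp$,
\begin{equation}
\label{E:s}
\tau^a(\ell\wedge\e_1,\ell\wedge\e_2)=s(\ell;\e_1,\e_2)\,\ell^a .
\end{equation}
The function $s$ is symmetric in the $\e_i$, depends on them only modulo $\ell$, and is homogeneous of degree three in $\ell$. If $F_1=F_2$, then $\ell$ may be any nonzero vector of the plane, so $\tau=0$. Therefore $s(\ell;\e,\e)=0$.

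On intersecting planes every wedge solution vanishes, while
\begin{equation}
\label{E:SZ}
S^{ab}(F_1,F_2)=2(\e_1\cdot\e_2)\,\ell^a\ell^b,\qquad
Z^a{}_{bcd}(F_1,F_2)=-4\,\ell^a\,\ell_{[b}\e_{1c}\e_{2d]} .
\end{equation}

\medskip
\noindent\emph{Step 2: Bel solutions produce every $s$.}
The functions $s$ that come from solutions form a finite-dimensional representation. Choose null vectors with $\ell_0\cdot\bar\ell=1$, and now let $\Sigma=\{\ell_0,\bar\ell\}^\perp$. Let $U$ be the group of null rotations about $\bar\ell$. It is transitive on the null vectors with $\ell\cdot\bar\ell=1$. So a $U$-fixed $s$ is determined by $s_0=s(\ell_0;\e_1,\e_2)$, with $\e_1$ and $\e_2$ null vectors of $\Sigma$.

We have $s_0=\tau\cdot\bar\ell$. Projecting each $F_i\otimes F_i$ onto its Weyl part extends $s_0$ to a symmetric biquadratic form on $\Sigma$. The quartic $s_0(\e,\e)$ vanishes on the null cone, so it equals $(\e\cdot\e)\,h(\e,\e)$ for a symmetric bilinear form $h$.

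The difference $s_0-(\e_1\cdot\e_2)h(\e_1,\e_2)$ is a symmetric biquadratic form vanishing on the diagonal. It is therefore the sectional curvature form of an algebraic curvature tensor on $\Sigma$. On null vectors, the Ricci part of that tensor can be absorbed into $h$. Thus, on null vectors,
\begin{equation}
\label{E:s0}
s_0=(\e_1\cdot\e_2)\,h(\e_1,\e_2)+K(\e_1\wedge\e_2,\e_1\wedge\e_2),
\end{equation}
where $K$ is a Weyl tensor on the $(n-2)$-dimensional space $\Sigma$.

For $q\in\Sigma$, the linear function $F\mapsto F^{ab}\bar\ell_aq_b$ is $U$-fixed, and equals $\e\cdot q$ at $F=\ell_0\wedge\e$. So every bilinear form in $(\e_1,\e_2)$ extends to a $U$-fixed bilinear form in $(F_1,F_2)$. Multiply such forms by
\begin{equation}
S^{ab}(F_1,F_2)\,\bar\ell_b\qquad\hbox{or}\qquad Z^a{}_{bcd}(F_1,F_2)\,\bar\ell^b\beta^{cd},\quad\beta\in\Lambda^2\Sigma,
\end{equation}
and symmetrize. This gives $U$-fixed Bel solutions. By (\ref{E:SZ}), the first kind produces the $h$ term of (\ref{E:s0}), and the second kind produces the $K$ term. So the Bel solutions produce every $U$-fixed $s$, and hence every $s$.

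We also read off the dependence on dimension.
\begin{itemize}
\item For $n\leq5$ we have $K=0$, so $Z$ is not needed.
\item For $n=4$, $\Sigma$ contains just two null lines, so $s_0$ is a multiple of $(\e_1\cdot\e_2)^2$. By (\ref{E:BR}) and (\ref{E:SZ}) this is produced by $T^{abcd}\bar\ell_b\bar\ell_c\bar\ell_d$. So the solutions $T^{abcd}P_{bcd}$, with $P$ symmetric and trace-free, suffice.
\item For $n\geq6$ there are independent null vectors in $\Sigma$ with $\e_1\cdot\e_2=0$. At such a configuration all wedge solutions and all $S$ terms vanish, but the $Z$ term producing a suitable $K$ does not. With enough vector fields, any coefficient $Q$ is attained at a point. So $Z$ is needed.
\end{itemize}

\medskip
\noindent\emph{Step 3: A solution with $s=0$ is a wedge solution.}
For $n=4$, planes of opposite families always intersect, and generic planes of one family span. So $\tau=0$.

Let $n\geq5$. By the Lemma, $\mathscr I$ has grade at least $n-4$. Delete $K_0$ from (\ref{E:complex}), leaving a complex of length $n-4$. The acyclicity lemma~\cite{PS} says that a complex of finite free modules of length $l$ is exact in positive degrees if this holds at all primes of depth less than $l$. Primes of depth less than $n-4$ do not contain $\mathscr I$, so the lemma applies. Therefore $M=\A^n/\mathrm{im}\,\partial$ has projective dimension at most $n-4$. By the Auslander--Buchsbaum formula, every associated prime of $M$ has codimension at most $n-4$.

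Suppose that the class of $\tau$ in $M$ is nonzero, and let $\p$ be an associated prime of the submodule it generates. The class is nonzero in $M_\p$, so $\p\supset\mathscr I$. Also $\p$ has codimension at most $n-4$. A pair $(\xi_i,\e_i)$ is dependent only in codimension $n-3$, and the two planes coincide only in codimension $2n-7>n-4$. So at a general point $y$ of the variety $V(\p)$, the space $Y$ is smooth and the two planes meet in exactly a line. In particular $\tau$ vanishes on $V(\p)$. After a constant change of basis in each pair, $\xi_1=\xi_2=\ell$ at $y$.

Work in the local ring at $y$. The vectors orthogonal to $\xi_1,\e_1,\e_2$ form a free module. Choose a basis $f_0,\dots,f_{n-4}$ with $f_0(y)=\ell$, and put
\begin{equation}
x_i=f_i\cdot\xi_2=f_i\cdot(\xi_2-\xi_1)\in\p .
\end{equation}
Then $\tau=\sum a_if_i$ with $\sum a_ix_i=0$. The image of $\partial$ contains every $x_if_l-x_lf_i$. To see this, apply $\partial$ to the product of $f_i\wedge f_l$ with a three-vector dual to $\xi_1\wedge\e_1\wedge\e_2$.

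Rotating the second pair at $y$, as in Step 1, gives $\delta x_i=f_i\cdot\omega\ell$. The vectors $f_1,\dots,f_{n-4}$ are independent modulo $\ell$, so $x_1,\dots,x_{n-4}$ have independent differentials. They cut out a smooth subvariety of codimension $n-4$ containing $V(\p)$. Hence they generate $\p$ near $y$.

In particular $x_0$ is a combination of $x_1,\dots,x_{n-4}$. After subtracting the same combination of $f_1,\dots,f_{n-4}$ from $f_0$, we may assume $x_0=0$. Now $\sum_{i\geq1}a_ix_i=0$ is a relation among the members of a regular sequence. So $\sum_{i\geq1}a_if_i$ is a combination of the elements $x_if_l-x_lf_i$. Since $\tau$ vanishes on $V(\p)$, we also have $a_0=\sum_{i\geq1}b_ix_i$, and so
\begin{equation}
a_0f_0=\sum_{i\geq1}b_i\,(x_if_0-x_0f_i).
\end{equation}
Thus the class of $\tau$ vanishes at $y$, and therefore in $M_\p$. This is a contradiction. So $\tau$ lies in the image of $\partial$, and (\ref{E:image}) applies.

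Given any solution, subtract the Bel solution with the same $s$ and apply Step 3. This proves the Proposition. \eof

\subsection{Recovering the flux}

By the Proposition, all derivatives of $J$ of order $k+j\geq n$ in $(\nabla\phi,X)$ vanish. So $J$ is a polynomial in these variables. Its Taylor coefficients at the origin are smooth covariant functions of $\phi$, or of $(\phi,\Ric)$. For each choice of the $w$'s they are real solutions.

The coefficient tensors $B$, $P$, $Q$ map linearly and equivariantly onto the complex solutions. Taking real parts, the real coefficient tensors map onto the real solutions. Finite-dimensional representations of the Lorentz group are completely reducible, so this map has an equivariant linear right inverse. Applying it to the Taylor coefficients gives smooth covariant $B$, $P$, $Q$. For $n=4,5$ we use the smaller coefficient spaces found in Step 2.

This proves the Theorem for type I. For types II and III it gives the stated form with $C$ in place of $\Riem$. Substituting $C=\Riem-(\hbox{Ricci terms})$ into (\ref{E:W}) gives again a wedge flux. Finally, subtract from $J$ this wedge flux and the Bel flux (\ref{E:Bel}) built from $\Riem$ with the same $P$ and $Q$. The remainder has the same type as $J$ and is at most linear in $C$, so it is a wedge flux. \eof

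\section{Applications}

\subsection{Two non-normalized vector fields}

Consider the type I fluxes that are bilinear in $u$ and $v$ and contain one derivative. By the Theorem they are sums of terms $B^{ad}{}_{ef}\,u^e\nabla_dv^f$ and $B^{ad}{}_{ef}\,v^e\nabla_du^f$, with $B$ an invariant tensor antisymmetric in $ad$. The only such tensors are $\delta^{ad}_{ef}$ and, for $n=4$, $\epsilon^{ad}{}_{ef}$. The latter gives no curvature term, by the first Bianchi identity. So in this class, equation (\ref{E:AV}) and its mirror image under $u\leftrightarrow v$ generate all the identities that involve curvature.

\subsection{Single unit timelike vector field}

Let $u$ be a future-pointing unit timelike field in four Lorentzian dimensions, and define
\begin{equation}
\begin{aligned}
J_1^a&=u^a, &
J_2^a&=\theta u^a-\nabla_uu^a, &
J_3^a&=\delta^{abc}_{def}\,u^d\nabla_bu^e\nabla_cu^f,\\
J_4^a&=\delta^{abcd}_{efgh}\,u^e\nabla_bu^f\nabla_cu^g\nabla_du^h,\quad &
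J_5^a&=G^{ab}u_b, &
J_6^a&=\delta^{abcd}_{efgh}\,u^e(\nabla_bu^f)R_{cd}{}^{gh},\\
J_7^a&=\epsilon^{abcd}u_b\nabla_cu_d, &
J_8^a&=\epsilon^{abcd}(\nabla_bu^e)R_{cdef}u^f,\quad &
J_9^a&=T^{abcd}u_bu_cu_d .
\end{aligned}
\end{equation}

\noindent\textbf{Corollary 1.} \emph{The type I fluxes form an eight-dimensional space with basis $J_1,\dots,J_8$. The type III fluxes form an eight-dimensional space, with $J_5$ replaced by $J_9$. The divergence of a type I flux is independent of the Weyl tensor if and only if the flux is a combination of $J_1$, $J_2$, $J_5$, $J_7$.}

\medskip
\noindent\emph{Proof.} The Lorentz group is transitive on such vectors $u$, with stabilizer $SO(3)$. In a frame adapted to $u$, a wedge flux is therefore dual to an $SO(3)$-invariant three-form with constant coefficients. It is built from $u^\flat$, two triplets of one-forms $e^i$ and $\pi^i=(\nabla u)^i$, and two triplets of curvature two-forms $\Omega^i=R^{i0}$ and $\tilde\Omega^i=\frac12\epsilon^i{}_{jk}R^{jk}$. In vector notation the invariants are
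\begin{equation}
\epsilon(e,e,e),\quad\epsilon(e,e,\pi),\quad\epsilon(e,\pi,\pi),\quad\epsilon(\pi,\pi,\pi),\quad
\tilde\Omega\cdot e,\quad\tilde\Omega\cdot\pi,\quad u^\flat\wedge(e\cdot\pi),\quad\Omega\cdot\pi,\quad\Omega\cdot e .
\end{equation}
The last vanishes by the first Bianchi identity. The others are dual to multiples of $J_1,\dots,J_8$. An invariant symmetric trace-free $P_{bcd}$ is unique up to scale, and gives $J_9$. On an Einstein spacetime $J_5$ is a multiple of $J_1$.

Now apply (\ref{E:divW}) with $R_{ab}=0$. At $\nabla u=0$, the divergences of $J_6$ and $J_8$ are nonzero multiples of the independent invariants $C_{abcd}C^{abcd}$ and ${}^*C_{abcd}C^{abcd}$, while those of the other wedge fluxes vanish. Next take $\nabla_au_b=\mathrm{diag}(0,\kappa_1,\kappa_2,\kappa_3)$ and $C_{i0j0}=\mathrm{diag}(E_1,E_2,E_3)$. The curvature terms in $\nabla\cdot J_3$ and $\nabla\cdot J_4$ are then
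\begin{equation}
2\sum_iE_i\kappa_i\qquad\hbox{and}\qquad-6\,(E_1\kappa_2\kappa_3+E_2\kappa_3\kappa_1+E_3\kappa_1\kappa_2).
\end{equation}
So no nonzero combination of $J_3,J_4,J_6,J_8$ has a divergence independent of $C$. The divergences of $J_1$, $J_5$, $J_7$ are $\theta$, $G^{ab}\nabla_au_b$, and $\epsilon^{abcd}\nabla_au_b\nabla_cu_d$, while $J_2$ gives the Raychaudhuri equation.

This also shows that $J_3,J_4,J_6,J_8$ are nonzero in vacuum, and the other fluxes in each list are evidently nonzero. They are distinguished by parity and by their degrees in $\nabla u$ and the curvature, which gives independence. \eof

\medskip
So apart from the definition of the expansion, energy conservation, and the vorticity constraint, the Raychaudhuri equation is the only type I identity for a unit timelike congruence that does not involve the Weyl tensor.

\subsection{Fluxes of higher order}

For non-normalized fields, nothing is gained by allowing more general fluxes.

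\medskip
\noindent\textbf{Corollary 2.} \emph{Let $\phi$ be unconstrained, and let $L(\phi,\nabla\phi,\Riem)$ be a smooth covariant scalar. Suppose that on every spacetime $L$ is locally the divergence of some vector depending on finitely many derivatives of $\phi$, not necessarily covariantly. Then}
\begin{equation}
L=L(0,0,\Riem)+\nabla\cdot J
\end{equation}
\emph{with $J$ a wedge flux. If the hypothesis holds only for $R_{ab}=\lambda g_{ab}$, the conclusion holds on those spacetimes with $J$ the sum of a wedge flux and a Bel flux.}

\medskip
\noindent\emph{Proof.} The Euler--Lagrange expression of $L$ with respect to $\phi$ vanishes. Integrating $\frac{d}{dt}L(t\phi,t\nabla\phi,\Riem)$ therefore gives the stated equation, with
\begin{equation}
J^a=\int_0^1\phi^\alpha\,{\partial L\over\partial(\nabla_a\phi^\alpha)}(t\phi,t\nabla\phi,\Riem)\,dt .
\end{equation}
This is a flux of type I or III respectively, so the Theorem applies. \eof

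\subsection{Conserved tensors on Einstein spacetimes}

\noindent\textbf{Corollary 3.} \emph{Let $A^a{}_{b_1\dots b_r}$ be a smooth covariant function of the curvature. Then $\nabla_aA^a{}_{b_1\dots b_r}=0$ on all spacetimes with $R_{ab}=\lambda g_{ab}$ if and only if, on these spacetimes, $A$ is a sum of terms (\ref{E:W}) with $j=0$ and a term (\ref{E:Bel}). The coefficients are invariant tensors carrying the extra indices $b_1\dots b_r$.}

\medskip
\noindent\emph{Proof.} If $A$ is conserved, then $A^a{}_{b_1\dots b_r}u_1^{b_1}\cdots u_r^{b_r}$ is a type III flux of $r$ unconstrained vector fields. The coefficients constructed above depend linearly on the flux. So they are multilinear in the $u$'s, and define invariant tensors. Conversely, invariant tensors are parallel, so (\ref{E:divW}), (\ref{E:divS}), and (\ref{E:divZ}) give zero divergence. \eof

\medskip
In particular $A$ is a polynomial of degree at most $\max(2,\lfloor(n-1)/2\rfloor)$. In four dimensions its nonlinear part is a constant-coefficient linear function of the Bel--Robinson tensor, whatever its rank. The quadratic four-index case of this statement was found by computer algebra in~\cite{BJ}.

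\section{Discussion and conclusions}

We have determined all the generalized Raychaudhuri equations in which the flux and its divergence involve only the congruences, their first derivatives, and the curvature. On arbitrary spacetimes they are the identities (\ref{E:divW}), which contain the two-congruence equation (\ref{E:AV}). On Einstein spacetimes, or with matter sources, one must add the Bel fluxes (\ref{E:Bel}), and the list is then complete.

Many individual members of these families were already known. What is new is that there are no others. The proof also explains why the exceptional fluxes are exactly quadratic in the curvature: they come from the fact that two null planes intersect more often than a count of four generic vectors would predict.

The congruences here may obey algebraic constraints, but not differential ones. Every identity above can be specialized to geodesic, gradient, or Killing fields, as is done in~\cite{AV} to obtain formulae of Landau--Lifshitz type. We have not classified the further identities that hold only under such differential constraints.

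\end{document}
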